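\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cond}[1]{\textup{\textbf{(#1)}}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{The porous medium equation among random conductances:\\ Barenblatt asymptotics and mass conservation}
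\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-time behavior of the porous medium and fast diffusion equations in degenerate random media on $\Z^d$, $d\ge2$. For i.i.d.\ conductances with an arbitrary supercritical law, and in particular on percolation clusters, we prove that almost surely every $\ell^1$-mild solution converges in $\ell^1$ to the homogenized Barenblatt solution of the same mass. This holds for data of either sign and in the whole Euclidean range $m>(d-2)/d$, $m\ne1$. For stationary ergodic conductances, the same conclusion holds for $m>(d-1)/d$ as soon as the conductances and their inverses are integrable. Both results follow from a deterministic criterion which involves only the linear resolvent and requires no Sobolev or Harnack inequality on the graph.
\end{abstract}

\section{Introduction}

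The \emph{porous medium equation} is the basic model of nonlinear diffusion; its classical theory is presented in V\'azquez's monograph \cite{Vaz07}. With $\Delta$ a nonnegative Laplacian on a space $X$ and $u^m:=u|u|^{m-1}$, the Cauchy problem is
\begin{equation}\tag{PME}\label{PME}
\begin{cases}
\partial_tu+\Delta u^m=0&\text{on }(0,\infty)\times X,\\
u(0,\cdot)=u_0&\text{on }X.
\end{cases}
\end{equation}
We always take $m>0$ and $m\neq1$. The range $m<1$ is that of fast diffusion.

On $\R^d$ the equation obeys a nonlinear central limit theorem. If $m>m_c:=(d-2)/d$, then every integrable solution approaches the self-similar Barenblatt solution of the same mass \cite{FK,KV,Vaz03}. We ask whether this remains true when the medium is random and degenerate, for instance on the infinite cluster of supercritical percolation. To our knowledge, the question has been open even in that case.

On graphs, mild solutions exist in great generality \cite{BKSW,BHSW}. Bianchi, Hua, Setti and Wojciechowski \cite{BHSW} prove smoothing and extinction under a Sobolev inequality, and S\"urig and Zhao \cite{SZ} obtain sharp decay rates under a Faber--Krahn inequality. These results do not identify a profile. Moreover, a percolation cluster has arbitrarily long dead ends and so satisfies no Sobolev inequality. The closest earlier result is due to Addario-Berry, Barill, Cairns and Lin \cite{ABCL}, who prove a central limit theorem for a finite difference version of \eqref{PME} on the homogeneous lattice. Homogenization of porous medium equations in the continuum is studied in \cite{AO,Pat}, among others. There the initial datum lives on the macroscopic scale, whereas in the large-time problem it collapses to a point mass.

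For the heat equation, local limit theorems are known on percolation clusters \cite{BH} and for ergodic conductances with sufficiently high moments \cite{ADS}. For general i.i.d.\ conductances the invariance principle holds \cite{ABDH}, but the heat kernel can decay anomalously \cite{BBHK}. See \cite{Bis} for a survey.

Let $d\ge2$ and let $\omega_e\in[0,\infty)$ be random conductances on the edges of $\Z^d$. We write $X$ for the infinite cluster of the edges with $\omega_e>0$, and set
\[
\Delta f(x)=\sum_{y}\omega_{xy}\bigl(f(x)-f(y)\bigr),\qquad \theta=\PP(0\in X).
\]
Let $\mathsf A$ be the homogenized matrix of $\Delta$, which does not depend on $m$. For $m>m_c$, put $\gamma=d(m-1)+2>0$. The Barenblatt solution of mass $M>0$ is
\begin{equation}\label{eq:B}
B_M(t,z)=t^{-d/\gamma}U_M(t^{-1/\gamma}z),\qquad
U_M(z)=\Bigl(C_M-\frac{m-1}{2m\gamma}\,z\cdot\mathsf A^{-1}z\Bigr)_+^{1/(m-1)},
\end{equation}
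where $C_M>0$ is fixed by $\theta\int U_M\,dz=M$. We set $B_0=0$ and $B_{-M}=-B_M$. We say that \emph{Barenblatt asymptotics hold} for the exponent $m$ if, for every $u_0\in\ell^1(X)$, the mild solution of \eqref{PME} satisfies
\begin{equation}\label{eq:BA}
\lim_{t\to\infty}\sum_{x\in X}|u(t,x)-B_M(t,x)|=0,\qquad M=\sum_{x\in X}u_0(x).
\end{equation}

Our first result answers the question for independent conductances, with no moment assumption.

\begin{mainthm}[see Theorem~\ref{thm:random}]\label{main:iid}
Let the conductances be i.i.d.\ with $\PP(\omega_e>0)>p_c(\Z^d)$. Then, almost surely, Barenblatt asymptotics hold for every $m>m_c$, $m\ne1$.
\end{mainthm}

This is the whole range in which Barenblatt solutions of finite mass exist. The $\ell^1$-norm in \eqref{eq:BA} cannot be replaced by the rescaled uniform norm, see Remark~\ref{rem:sup}. Independence can be traded for moments.

\begin{mainthm}[see Theorem~\ref{thm:random}]\label{main:erg}
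Let the conductances be positive, stationary and ergodic, with $\E\,\omega_e<\infty$ and $\E\,\omega_e^{-q}<\infty$ for some $q\ge1$. Then, almost surely, Barenblatt asymptotics hold for every
\[
m>1-\frac{2q}{d(q+1)},\qquad m\neq1.
\]
\end{mainthm}

Thus first moments suffice for all $m>1$ and for $1-1/d<m<1$. We do not know whether the lower bound on $m$ in Theorem~\ref{main:erg} is optimal. In both theorems the solutions also conserve mass.

Both results follow from a deterministic statement, Theorem~\ref{thm:criterion}. For $m>1$, it says that Barenblatt asymptotics hold on any graph whose Laplacian homogenizes and whose massive Green function converges in $\ell^1$ after rescaling. To prove it, we add a small killing term, so that the time integral of $u^m$ becomes a difference of Green potentials. We then show that two solutions are close whenever their initial potentials are ordered and close in $\ell^1$. This lets us replace the point mass by a macroscopic datum. The argument builds on Pierre's proof of uniqueness for measure data \cite{Pie}, the monotonicity of B\'enilan and Crandall \cite{BC}, and a pointwise estimate of Bonforte and V\'azquez \cite{BV}.

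It remains to prove that the Green function converges. In the i.i.d.\ case a local limit theorem can fail. In the ergodic case with $d\ge3$, the published quenched limit theorems known to us need more than first moments, see \cite{BeS}. We therefore estimate the Green function directly.

Section~\ref{sec:prelim} fixes the notation and the assumptions. Section~\ref{sec:pot} contains the potential estimates, and Section~\ref{sec:conv} the deterministic criterion. In Section~\ref{sec:random} we verify its hypotheses for random conductances. Two routine lemmas are proved in Appendix~\ref{sec:app}.

\section{Preliminaries}\label{sec:prelim}

This section introduces the three evolutions that we compare: the equation on the graph, the limit equation, and their versions with killing.

\subsection{Graphs and mild solutions}

A \emph{graph} is an infinite set $X\subseteq\Z^d$ with a symmetric weight $\omega\colon X\times X\to[0,\infty)$ that vanishes on the diagonal and has summable rows. It is assumed to be connected, and it carries the counting measure. The energy form is $\Q(f,g)=\sum_e\omega_e\nabla_ef\,\nabla_eg$, where $\nabla_ef$ is the increment of $f$ along the edge $e$, and $\Q(f)=\Q(f,f)$. We write $e^{-t\Delta}$ for the minimal heat semigroup \cite{KLW} and $p_t$ for its kernel.

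We use the following construction from \cite[Theorem~4.1, Lemma~4.4 and Remark~5.4]{BHSW}, which rests on \cite{BKSW}. There is an exhaustion of $X$ by finite sets $X_n$ such that, for $f\in\ell^1(X)$ and $\tau>0$, the solutions of
\begin{equation}\label{eq:finite}
v+\tau\Delta v^m=f\ \text{ on }X_n,\qquad v=0\ \text{ outside }X_n,
\end{equation}
converge in $\ell^1$ to a limit $J_\tau f$. The maps $S(t)=\lim_k(J_{t/k})^k$ form a semigroup of order-preserving contractions of $\ell^1(X)$, and $u(t)=S(t)u_0$ is the \emph{mild solution} of \eqref{PME}. By construction, $S(t)$ is odd and
\begin{equation}\label{eq:hom}
S(t)(cf)=c\,S(c^{m-1}t)f\qquad\text{for }c>0.
\end{equation}

\subsection{The limit equation}

Fix $\theta>0$ and a positive definite matrix $\mathsf A$. We give $\R^d$ the measure $\theta\,dz$ and put $\cL=-\operatorname{div}(\mathsf A\nabla)$. Let $\cS(t)$ be the semigroup of $\partial_tu+\cL u^m=0$ on $L^1(\R^d)$, and let $D_rf(z)=r^df(rz)$. The classical asymptotic theorem \cite{FK,Vaz03} states that, for $m>m_c$ and $f\ge0$ with $\|f\|_1=M$,
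\begin{equation}\label{eq:classical}
\cS(1)D_rf=D_r\cS(r^\gamma)f\longrightarrow U_M\quad\text{in }L^1(\R^d)\text{ as }r\to\infty.
\end{equation}

\subsection{The equation with a killing term}\label{ssec:kill}

Let $(E,\mu)$ be a $\sigma$-finite measure space, and let $e^{-tL}$ be a strongly continuous, symmetric, sub-Markovian semigroup on it. For $\lambda>0$, let $G=G^\lambda=(L+\lambda)^{-1}$. Then $\lambda G$ is a positive contraction of every $L^p$. We consider the equation $\partial_tu+(L+\lambda)u^m=0$ on the cone $L^1_+$ of nonnegative integrable functions.

\begin{lemma}\label{lem:kill}
For $\tau>0$ and $f\in L^1_+$, there is a unique $v=J^\lambda_\tau f\in L^1_+$ such that
\begin{equation}\label{eq:res}
Gv+\tau v^m=Gf.
\end{equation}
Moreover, the following hold.
\begin{enumerate}[\upshape(i)]
\item $J^\lambda_\tau$ is an order-preserving $L^1$-contraction and increases no $L^p$-norm. We have $\|v\|_1+\tau\lambda\|v^m\|_1\le\|f\|_1$, with equality if $L=\cL$. Also, $J_\tau^\lambda f\to f$ in $L^1$ as $\tau\to0$.
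\item $S^\lambda(t)=\lim_k(J^\lambda_{t/k})^k$ is a strongly continuous semigroup of order-preserving contractions of $L^1_+$. It satisfies \eqref{eq:hom} and
\[
\|S^\lambda(t)f-(J^\lambda_{t/k})^kJ_\tau^\lambda f\|_1\le\|f-J^\lambda_\tau f\|_1+\frac{4t\|f\|_1}{\tau\sqrt k}.
\]
\item The function $u(t)=S^\lambda(t)f$ satisfies
\begin{equation}\label{eq:dual}
Gu(t)+\int_0^tu(s)^m\,ds=Gf.
\end{equation}
\item On a graph and on $\R^d$, $S^\lambda(t)f$ is bounded above by the solution without killing.
\end{enumerate}
\end{lemma}

These are standard consequences of \cite{BrS,CL}; details are in Appendix~\ref{sec:app}. On $\R^d$ we write $\cG^\lambda$, $\cJ^\lambda_\tau$ and $\cS^\lambda$ for these operators. We denote by $\Gamma^\lambda$ the kernel of $\cG^\lambda$ with pole at $0$, so that $\|\Gamma^\lambda\|_1=1/\lambda$. By scaling,
\begin{equation}\label{eq:scale}
r^2\Gamma^{r^2}=D_r\Gamma^1,\qquad \cS^{r^2}(1)D_r=D_r\cS^1(r^\gamma).
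\end{equation}

\subsection{Rescaling and assumptions on the graph}

At scale $R$, we give $X$ the measure $\mu_R$ that assigns mass $R^{-d}$ to each vertex, and we denote the corresponding norms by $\|\cdot\|_{p,R}$. The operators of Subsection~\ref{ssec:kill} for $L=R^2\Delta$ are denoted by $G^\lambda_R$, $J^\lambda_{\tau,R}$ and $S^\lambda_R$.

For $f\in L^1_{\rm loc}(\R^d)$, let $[f]_R(x)$ be the mean of $f$ over the cube $R^{-1}(x+[0,1)^d)$. Then $\|[f]_R\|_{1,R}\le\theta^{-1}\|f\|_1$. For $f\in L^1(\R^d)$, we write
\[
f_R\to f\qquad\text{if}\qquad\|f_R-[f]_R\|_{1,R}\to0\ \text{ as }R\to\infty.
\]
If $f$ is continuous and $|f(z)|\le C(1+|z|)^{-d-\eps}$ for some $\eps>0$, then $f(\cdot/R)\to f$. This applies to $U_M$. We say that $e_R\to0$ \emph{in measure} if $\mu_R(|e_R|>\eta)\to0$ for all $\eta>0$. We say \emph{locally in measure} if this holds on each set $\{|x|\le\ell R\}$.

For a fixed vertex $x\in X$, the massive Green function and its rescaling are
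\[
g_R=(\Delta+R^{-2})^{-1}\one_x,\qquad h_R=R^{d-2}g_R=G^1_R(R^d\one_x).
\]
Note that $\|h_R\|_{1,R}\le1$. Our hypotheses are the following.
\begin{enumerate}[leftmargin=3em]
\item[\cond{D}] $R^{-d}\sum_{x\in X}\varphi(x/R)\to\theta\int\varphi\,dz$ for all $\varphi\in C_c(\R^d)$.\hfill(``Density'')
\item[\cond{H}] $G_R^1(\varphi(\cdot/R))\to\cG^1\varphi$ for all $\varphi\in C_c(\R^d)$.\hfill(``Homogenization'')
\item[\cond{G}] $h_R\to\Gamma^1$ for every $x\in X$.\hfill(``Green function'')
\item[\cond{I$_p$}] $\sup_{R\ge1}\|h_R\|_{p,R}<\infty$ for every $x\in X$.\hfill(``Integrability'')
\end{enumerate}
Condition \cond{I$_1$} always holds. Since $G^\lambda_R=\lambda^{-1}G^1_{R/\sqrt\lambda}$ and $C_c(\R^d)$ is dense in $L^1$, conditions \cond{H} and \cond{G} imply, for every $\lambda>0$,
\begin{equation}\label{eq:alllambda}
G^\lambda_Rf_R\to\cG^\lambda f\ \text{ whenever }f_R\to f,\qquad G^\lambda_R(R^d\one_x)\to\Gamma^\lambda.
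\end{equation}
In the same way, \cond{I$_p$} bounds $\|G^\lambda_R(R^d\one_x)\|_{p,R}$ for large $R$. We shall also use a version of Scheff\'e's lemma, proved in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:scheffe}
Assume \cond{D}. If $f_R\to f$, then $\|f_R\|_{1,R}\to\|f\|_1$. Moreover, for $f\in L^1_+(\R^d)$:
\begin{enumerate}[\upshape(i)]
\item If $e_R\to0$ locally in measure, then $\|\min\{[f]_R,|e_R|\}\|_{1,R}\to0$.
\item If $f_R\ge0$, $\limsup\|f_R\|_{1,R}\le\|f\|_1$ and $([f]_R-f_R)_+\to0$ locally in measure, then $f_R\to f$.
\end{enumerate}
\end{lemma}

\section{Comparison and stability of potentials}\label{sec:pot}

Here we work in the setting of Subsection~\ref{ssec:kill}, with $\lambda$ fixed. None of the estimates depends on $E$ or $L$, so they are uniform in the scale $R$.

\subsection{Comparison principles}

The first lemma is the domination principle of potential theory. The second is the comparison of potentials used in \cite{Pie}.

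\begin{lemma}\label{lem:dom}
Let $f\in L^1$ and $a\ge0$. If $Gf\le a$ a.e.\ on $\{f>0\}$, then $Gf\le a$ a.e.
\end{lemma}

\begin{proof}
Put $z=Gf$ and $A=\{z>a\}$. Since $e^{-tL}z\le a+e^{-tL}(z-a)_+$, we have
\[
\int_A(z-e^{-tL}z)\,d\mu\ge\|(z-a)_+\|_1-\|e^{-tL}(z-a)_+\|_1\ge0.
\]
Dividing by $t$ and letting $t\to0$ gives $\int_ALz\,d\mu\ge0$. As $f\le0$ on $A$, it follows that $0\ge\int_Af\,d\mu\ge\lambda\int_Az\,d\mu$. Hence $\mu(A)=0$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $f,k\in L^1_+$ and $a\ge0$. If $Gf\le Gk+a$, then $GS^\lambda(t)f\le GS^\lambda(t)k+a$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $v=J^\lambda_\tau f$ and $w=J^\lambda_\tau k$. By \eqref{eq:res}, $G(v-w)+\tau(v^m-w^m)\le a$. Thus $G(v-w)\le a$ on $\{v>w\}$, and hence everywhere by Lemma~\ref{lem:dom}. Now iterate and pass to the limit.
\end{proof}

The next bound is of the type introduced in \cite{BV}. It follows from the homogeneity argument of \cite{BC}.

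\begin{lemma}\label{lem:point}
For $f\in L^1_+$ and $t>0$, we have $|m-1|\,t\,(S^\lambda(t)f)^m\le Gf$.
\end{lemma}

\begin{proof}
Let $u(s)=S^\lambda(s)f$. By \eqref{eq:hom},
\begin{equation}\label{eq:BC}
u(s)=c^{-1}S^\lambda(t)(cf),\qquad c=(s/t)^{1/(m-1)}.
\end{equation}
Let $I=(t,\infty)$ if $m>1$ and $I=(0,t)$ if $m<1$. For $s\in I$ we have $c\ge1$, so $u(s)\ge c^{-1}u(t)$. By \eqref{eq:dual},
\[
Gf\ge u(t)^m\int_I(t/s)^{m/(m-1)}\,ds=|m-1|\,t\,u(t)^m.\qedhere
\]
\end{proof}

\subsection{Stability with respect to the initial potential}

The following proposition is the main step. It does not require the two initial data to be close in $L^1$.

\begin{proposition}\label{prop:stab}
Let $p\ge1$ and $mp>1$. For each $n$, let $(E_n,\mu_n,L_n)$ be as in Subsection~\ref{ssec:kill}, and let $f_n,k_n\in L^1_+(\mu_n)$. Assume that $\|f_n\|_1$, $\|k_n\|_1$ and $\|Gf_n\|_p$ are bounded by a constant $C$, and that
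\[
Gk_n\le Gf_n,\qquad\|Gf_n-Gk_n\|_1\to0.
\]
Then $\mu_n(|S^\lambda(t)f_n-S^\lambda(t)k_n|>\eta)\to0$ for all $t,\eta>0$.
\end{proposition}

\begin{proof}
We drop the index $n$ and write $u(t)=S^\lambda(t)f$, $v(t)=S^\lambda(t)k$ and $Z(t)=Gu(t)-Gv(t)$. By Lemma~\ref{lem:comp}, $Z(t)\ge0$.

\step{Step 1: The potentials remain close.}
Fix $a,\tau>0$ and let $A=\{Z(0)>a\}$. Then $\mu(A)\to0$. By Lemma~\ref{lem:point}, $u(\tau)$ is bounded in $L^{mp}$, so H\"older's inequality gives $\|u(\tau)\one_A\|_1\to0$.

Put $f'=u(\tau)\one_{E\setminus A}$. On $E\setminus A$, \eqref{eq:dual} gives
\[
Gf'\le Gu(\tau)\le Gf\le Gk+a.
\]
Since $\{f'>k\}\subseteq E\setminus A$, Lemma~\ref{lem:dom} shows that $Gf'\le Gk+a$ everywhere. By Lemma~\ref{lem:comp}, $GS^\lambda(t)f'\le Gv(t)+a$. Using \eqref{eq:dual} again, we get
\[
Z(t)\le a+G\bigl(u(t+\tau)-S^\lambda(t)f'\bigr)+\int_t^{t+\tau}u(s)^m\,ds.
\]
The contraction property and Lemma~\ref{lem:point} now give
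\[
\|(Z(t)-a)_+\|_1\le\frac1\lambda\|u(\tau)\one_A\|_1+\frac{C\tau}{\lambda|m-1|t}.
\]
Let $n\to\infty$ and then $\tau\to0$. As $a$ is arbitrary, $Z(t)\to0$ in measure for every $t>0$.

\step{Step 2: From potentials to solutions.}
Fix $t'>t$. Define $\bar u\ge0$ by $\bar u^m=(t'-t)^{-1}\int_t^{t'}u(s)^m\,ds$, and define $\bar v$ in the same way. By \eqref{eq:dual} and Step~1,
\[
\bar u^m-\bar v^m=\frac{Z(t)-Z(t')}{t'-t}\to0\quad\text{in measure}.
\]
Let $b=(t'/t)^{1/|m-1|}$. By \eqref{eq:BC}, every $u(s)$ with $t\le s\le t'$ lies between $b^{-1}S^\lambda(t)(f/b)$ and $bS^\lambda(t)(bf)$. So does $\bar u$. Therefore
\[
\|\bar u-u(t)\|_1\le C(b^2-b^{-2}),
\]
and the same holds for $v$. In particular, $\bar u$ and $\bar v$ are bounded in $L^1$. By Chebyshev's inequality and the uniform continuity of $r\mapsto r^{1/m}$ on bounded intervals, $\bar u-\bar v\to0$ in measure. Hence
\[
\limsup_n\mu(|u(t)-v(t)|>3\eta)\le2C(b^2-b^{-2})/\eta,
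\]
and we let $t'\downarrow t$.
\end{proof}

\section{Barenblatt asymptotics and conservation of mass}\label{sec:conv}

We first treat data that converge after rescaling. We then use Proposition~\ref{prop:stab} to reach data that concentrate at a point.

\subsection{Macroscopic data}

The next result is a nonlinear Trotter--Kato theorem in the spirit of \cite{BrP}.

\begin{proposition}\label{prop:TK}
Assume \cond{D} and \cond{H}. If $0\le f_R\to f$, then $S^\lambda_R(t)f_R\to\cS^\lambda(t)f$ for all $\lambda,t>0$.
\end{proposition}

\begin{proof}
It suffices to prove that $J^\lambda_{\tau,R}f_R\to\cJ^\lambda_\tau f$ for every $\tau>0$. Indeed, the same then holds for finite products of resolvents. We apply Lemma~\ref{lem:kill}(ii) on $X$ and on $\R^d$, and let $R\to\infty$, $k\to\infty$ and $\tau\to0$, in this order.

By contractivity, we may assume that $0\le f\in C_c(\R^d)$ and $f_R=f(\cdot/R)$. Let $v=\cJ^\lambda_\tau f$ and $v_R=J^\lambda_{\tau,R}f_R$. Both take values in $[0,\|f\|_\infty]$. Since $\tau v^m=\cG^\lambda(f-v)\le\cG^\lambda f$, the function $v$ is continuous and decays exponentially. Thus $w_R=v(\cdot/R)$ satisfies $w_R\to v$ and $w_R^m\to v^m$. By \eqref{eq:res} and \eqref{eq:alllambda},
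\[
G^\lambda_R(v_R-w_R)+\tau(v_R^m-w_R^m)=G^\lambda_R(f_R-w_R)-\tau w_R^m\to0.
\]
Multiply by the bounded function $v_R-w_R$ and sum. As $G^\lambda_R$ is a nonnegative operator on $\ell^2$, we obtain
\[
\int(v_R^m-w_R^m)(v_R-w_R)\,d\mu_R\to0.
\]
Hence $v_R-w_R\to0$ in measure.

Let $\psi(r)=r+\tau\lambda r^m$. By Lemma~\ref{lem:kill}(i), $\limsup\|\psi(v_R)\|_{1,R}\le\|f\|_1=\|\psi(v)\|_1$. Lemma~\ref{lem:scheffe}(ii) gives $\psi(v_R)\to\psi(v)$. Since $|v_R-w_R|\le|\psi(v_R)-\psi(w_R)|$, we conclude that $v_R\to v$.
\end{proof}

\subsection{Integrable data}

\begin{theorem}\label{thm:criterion}
Let $m>m_c$, $m\ne1$. Assume \cond{D}, \cond{H} and \cond{G}. If $m<1$, assume also \cond{I$_p$} for some $p>1/m$. Then, for every $u_0\in\ell^1(X)$, the mild solution satisfies \eqref{eq:BA}, and $\sum_xu(t,x)=\sum_xu_0(x)$ for all $t\ge0$.
\end{theorem}

\begin{proof}
If $m>1$, we take $p=1$. In the first two steps, $u_0\ge0$ is finitely supported and has mass $M>0$.

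\step{Step 1: Approximation of the Barenblatt profile.}
For $\lambda,\eps>0$, set
\[
k_\eps=M\eps^{-1}\Gamma^{\lambda+1/\eps},\qquad v_\eps=\cS^\lambda(1)k_\eps,\qquad
\eta(\lambda)=\limsup_{\eps\to0}\|v_\eps-U_M\|_1.
\]
We claim that $\eta(\lambda)\to0$ as $\lambda\to0$. By \eqref{eq:scale}, $k_\eps\le D_r(M\Gamma^1)$ with $r^2=\lambda+1/\eps$. By Lemma~\ref{lem:kill}(iv) and \eqref{eq:classical}, $v_\eps$ lies below a function that tends to $U_M$ in $L^1$. Hence
\[
\eta(\lambda)\le M-\liminf_{\eps\to0}\|v_\eps\|_1.
\]
The potential $\cG^\lambda k_\eps=M(\Gamma^\lambda-\Gamma^{\lambda+1/\eps})$ increases as $\eps$ decreases. By Lemma~\ref{lem:comp}, so does $\|v_\eps\|_1=\lambda\|\cG^\lambda v_\eps\|_1$. For fixed $\delta>0$, \eqref{eq:scale} gives
\[
\|v_{\delta/\lambda}\|_1=\bigl\|\cS^1(\lambda^{\gamma/2})\bigl(M\delta^{-1}\Gamma^{1+1/\delta}\bigr)\bigr\|_1\longrightarrow\frac M{1+\delta}\qquad\text{as }\lambda\to0,
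\]
because $\gamma>0$. As $\delta$ is arbitrary, the claim follows.

\step{Step 2: Nonnegative data.}
Let $f_R=R^du_0$ and $u_R=R^du(R^\gamma)$. By \eqref{eq:hom} and Lemma~\ref{lem:kill}(iv),
\[
u_R=S(R^2)f_R\ge S^\lambda_R(1)f_R,\qquad\|u_R\|_{1,R}\le M.
\]
Fix $\lambda$ and put $k_{\eps,R}=\eps^{-1}G_R^{\lambda+1/\eps}f_R$. By \eqref{eq:alllambda}, $k_{\eps,R}\to k_\eps$. Proposition~\ref{prop:TK} then gives $S^\lambda_R(1)k_{\eps,R}\to v_\eps$ for each $\eps$. We may therefore let $\eps=\eps(R)$ tend to $0$ so slowly that
\[
\|S^\lambda_R(1)k_{\eps,R}-[v_\eps]_R\|_{1,R}\to0.
\]
We have $\|k_{\eps,R}\|_{1,R}\le M$ and, by the resolvent identity,
\[
G^\lambda_Rf_R-G^\lambda_Rk_{\eps,R}=\eps k_{\eps,R}\ge0.
\]
Also, $\|G^\lambda_Rf_R\|_{p,R}$ is bounded. Proposition~\ref{prop:stab} shows that $e_R=S^\lambda_R(1)f_R-[v_\eps]_R$ tends to $0$ in measure. Now
\[
([U_M]_R-u_R)_+\le|[U_M-v_\eps]_R|+\min\{[U_M]_R,|e_R|\}.
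\]
By Lemma~\ref{lem:scheffe}(i), $\limsup\|([U_M]_R-u_R)_+\|_{1,R}\le\eta(\lambda)/\theta$. The left-hand side does not depend on $\lambda$, so it vanishes by Step~1. Lemma~\ref{lem:scheffe}(ii) gives $u_R\to U_M$, which is \eqref{eq:BA} with $t=R^\gamma$.

The profiles $U_M$ are ordered by their masses, so
\begin{equation}\label{eq:MM}
\sum_{x\in X}|B_M(t,x)-B_{M'}(t,x)|\to|M-M'|\qquad\text{as }t\to\infty.
\end{equation}
By contractivity, \eqref{eq:BA} therefore extends to all $0\le u_0\in\ell^1(X)$. For such data, $\|u(t)\|_1$ is nonincreasing and tends to $\|u_0\|_1$, so it is constant.

\step{Step 3: Signed data.}
By Step~2 and contractivity,
\[
\sum_xu(t,x)\ge\|S(t)u_0^+\|_1-\|S(t)u_0^+-u(t)\|_1\ge\|u_0^+\|_1-\|u_0^-\|_1=M.
\]
Applying this to $-u_0$ as well proves conservation of mass.

Next, $u^\pm(T+t)\le S(t)u^\pm(T)$. Hence $\|u^\pm(T)\|_1$ decreases to a limit $M_\pm$, with $M_+-M_-=M$, and
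\[
\|S(t)u^\pm(T)-u^\pm(T+t)\|_1\le\|u^\pm(T)\|_1-M_\pm.
\]
A fixed time shift changes a Barenblatt solution by $o(1)$ in $\ell^1(X)$. So Step~2 and \eqref{eq:MM} give
\[
\limsup_{t\to\infty}\|u^\pm(t)-B_{M_\pm}(t)\|_{\ell^1(X)}\le2(\|u^\pm(T)\|_1-M_\pm).
\]
Letting $T\to\infty$, we see that the left-hand side is $0$. Since $\min\{u^+,u^-\}=0$ and $\min\{B_{M_+},B_{M_-}\}=B_{\min\{M_+,M_-\}}$, one of $M_+$ and $M_-$ vanishes. This proves \eqref{eq:BA}.
\end{proof}

\section{Random conductances}\label{sec:random}

We now verify the hypotheses of Theorem~\ref{thm:criterion} for nearest-neighbor conductances of either of the following kinds.
\begin{enumerate}[leftmargin=4.5em]
\item[\cond{IID}] The $\omega_e\in[0,\infty)$ are i.i.d.\ and $\PP(\omega_e>0)>p_c(\Z^d)$.
\item[\cond{ERG}] The $\omega_e\in(0,\infty)$ are stationary and ergodic under translations, and there is $q\in[1,\infty)$ such that $\E[\omega_e+\omega_e^{-q}]<\infty$ for every edge $e$.
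\end{enumerate}
We rely on two results of the linear theory, which also define $\mathsf A$.

Under \cond{IID}, for almost every $\omega$ and every starting point in $X$, the diffusively rescaled walk with generator $-\Delta$ converges in law to a Brownian motion with generator $-\cL$. Here $\mathsf A$ is a deterministic positive multiple of the identity \cite[Theorem~1.1]{ABDH}.

Under \cond{ERG}, the resolvent convergence \cond{H} holds almost surely with a deterministic matrix $\mathsf A$ \cite[Theorem~4.4]{Fag}. This matrix is positive definite by the harmonic mean bound $\xi\cdot\mathsf A\xi\ge\sum_i\xi_i^2/\E[\omega_{0,e_i}^{-1}]$.

Below, the pole $x\in X$ is fixed and all statements hold almost surely. Constants $C$ may depend on $\omega$, on $x$ and on fixed parameters, but not on scales or truncation levels.

\subsection{Ergodic averages and paths}

Let $F\ge0$ be an integrable function of $\omega$, and let $F(y)$ be its value at the environment shifted by $y$. The spatial ergodic theorem gives
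\begin{equation}\label{eq:space}
R^{-d}\sum_yF(y)\varphi(y/R)\to\E F\int\varphi\,dz\qquad\text{for }\varphi\in C_c(\R^d).
\end{equation}
In particular, \cond{D} holds.

We also average along the walk, using the environment seen from the particle \cite{KiV}. By symmetry and stationarity, the maps $F\mapsto\sum_yp_t(0,y)F(y)$ are positive contractions of $L^1$ and $L^\infty$ of the event $\{0\in X\}$. They form a semigroup which is strongly continuous on $L^1$. By the Dunford--Schwartz theorem \cite[Section~VIII.7]{DS}, its Ces\`aro means converge almost surely, and hence so do its Abel means. Therefore
\begin{equation}\label{eq:time}
\sum_yg_R(y)F(y)\le CR^2\quad\text{for }R\ge1,\qquad R^{-2}\sum_yg_R(y)F(y)\to F^*(x).
\end{equation}
By Fatou's lemma, $\E[F^*(x);x\in X]\le\E[F;0\in X]$.

To extend functions from $X$ to $\Z^d$, we choose a set $Y\subseteq X$, a map $\pi\colon\Z^d\to Y$ that fixes $Y$, and, for each lattice edge $\{z,z'\}$, a path in $Y$ from $\pi z$ to $\pi z'$. Let $N_e$ be the number of these paths that use $e$. Then
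\begin{equation}\label{eq:paths}
\sum_{\{z,z'\}}|f(\pi z)-f(\pi z')|\le\sum_eN_e|\nabla_ef|.
\end{equation}
Put $F_N(y)=\sum_{e\ni y}N_e^2/\omega_e$, with $0/0=0$. This function vanishes outside $Y$.

Under \cond{ERG}, we take $Y=\Z^d$, $\pi=\mathrm{id}$ and $N_e=1$. Then $\E F_N^q<\infty$.

Under \cond{IID}, we fix a small $c>0$ and let $Y=Y_c$ be the infinite cluster of the edges with $\omega_e\ge c$. We let $\pi z$ be a nearest point of $Y$ and use shortest paths in this cluster, breaking ties in a translation invariant way. The distance to a supercritical cluster and the chemical distance within it have exponential tails \cite{Gri,AP}. So $\pi$ is finite-to-one, and the radius $\varrho$ of the smallest ball around $0$ containing the paths of the edges at $0$ has all moments. By Minkowski's inequality,
\[
(\E N_e^k)^{1/k}\le C\sum_{z\in\Z^d}\PP(\varrho\ge|z|)^{1/k}<\infty\qquad\text{for all }k\ge1.
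\]
Hence $\E F_N^q<\infty$ for every $q$. Finally, for small $c$, the components of $X\setminus Y$ are finite and their diameters have exponential tails \cite[Proposition~2.3]{BP}.

\subsection{Estimates for the Green function}

We test the equation with truncations of the solution, as in the theory of elliptic equations with measure data \cite{BG}. The resulting sums of resistances over level sets are then controlled by \eqref{eq:time}. For $s>0$, let $T_sf=\min\{(f-s)_+,s\}$.

\begin{lemma}\label{lem:trunc}
Let $f,\sigma\in\ell^1(X)$ be nonnegative, with $(\Delta+R^{-2})f=\sigma$. Let $a_e\ge0$ be weights on the edges of $X$, and put $F_a(y)=\sum_{e\ni y}a_e^2/\omega_e$. Then
\[
\sum_ea_e|\nabla_eT_sf|\le\Bigl(\sum_{\{f>s\}}\sigma\Bigr)^{1/2}\Bigl(s\sum_{\{f>s\}}F_a\Bigr)^{1/2},
\qquad \Q(\min\{f,s\})\le s\|\sigma\|_1.
\]
\end{lemma}

\begin{proof}
The function $T_sf$ is finitely supported, and $T_s$ is nondecreasing and $1$-Lipschitz. Hence
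\[
\Q(T_sf)\le\Q(f,T_sf)\le\sum\sigma\,T_sf\le s\sum_{\{f>s\}}\sigma.
\]
An edge with $\nabla_eT_sf\ne0$ has an endpoint in $\{f>s\}$, so the Cauchy--Schwarz inequality gives the first bound. For the second, test with $\min\{(f-\eps)_+,s\}$ and let $\eps\to0$.
\end{proof}

Define $p_*\in(1,\infty]$ by
\[
\frac1{p_*}=1-\frac{2q}{d(q+1)}\quad\text{under }\cond{ERG},\qquad\frac1{p_*}=1-\frac2d\quad\text{under }\cond{IID}.
\]
For $z\in\R^d$, let $\tilde h_R(z)=h_R(\pi\lfloor Rz\rfloor)$.

\begin{proposition}\label{prop:int}
Condition \cond{I$_p$} holds for $1\le p<p_*$. The family $(\tilde h_R)_{R\ge1}$ is relatively compact in $L^1_{\rm loc}(\R^d)$.
\end{proposition}

\begin{proof}
We proceed in three steps.

\step{Step 1: Level sets and compactness.}
Let $V(K)=\mu_R(Y\cap\{h_R>K\})$, so that $KV(K)\le1$. Put $s=KR^{2-d}$ and $b=(1-1/q)/2$. By H\"older's inequality and \eqref{eq:time},
\[
s\sum_{\{g_R>s\}}F_N\le\bigl(R^2KV(K)\bigr)^{1-1/q}\Bigl(\sum g_RF_N^q\Bigr)^{1/q}\le CR^2(KV(K))^{2b}.
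\]
Apply Lemma~\ref{lem:trunc} with $f=g_R$, $\sigma=\one_x$ and $a_e=N_e$. By \eqref{eq:paths}, the total variation of the compactly supported function $T_K\tilde h_R$ satisfies
\begin{equation}\label{eq:BV}
\int_{\R^d}|\nabla T_K\tilde h_R|\le R^{-1}\sum_eN_e|\nabla_eT_sg_R|\le C(KV(K))^b\le C.
\end{equation}
The Sobolev inequality in $BV(\R^d)$ then gives
\begin{equation}\label{eq:level}
KV(2K)^{\frac{d-1}d}\le K\,|\{\tilde h_R>2K\}|^{\frac{d-1}d}\le C(KV(K))^b\le C.
\end{equation}
Thus $\tilde h_R$ is bounded in weak $L^{d/(d-1)}$. Consequently, $\sum_{|j|\le n}T_{2^j}\tilde h_R$ converges to $\tilde h_R$ in $L^1_{\rm loc}$ as $n\to\infty$, uniformly in $R$. For fixed $n$, these sums are bounded and have bounded variation by \eqref{eq:BV}. This proves the compactness.

\step{Step 2: Integrability on $Y$.}
If $V(K)\le CK^{-\alpha}$ for all $K>0$, then \eqref{eq:level} gives the same bound with exponent
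\[
\frac d{d-1}\bigl(1+(\alpha-1)b\bigr)
\]
in place of $\alpha$. Starting from $\alpha=1$, the iterates converge to the fixed point, whose reciprocal is $1-2q/(d(q+1))$. Under \cond{IID}, $q$ is arbitrary. In both cases, $\|h_R\one_Y\|_{p,R}$ is therefore bounded for $1\le p<p_*$. This completes the proof under \cond{ERG}.

\step{Step 3: Integrability outside $Y$.}
Assume \cond{IID}. For $y\in Y$, let $W(y)$ be the total size of the components of $X\setminus Y$ adjacent to $y$. It has all moments. On a component that does not contain $x$, we have $\Delta h_R\le0$. So $h_R$ is bounded there by its maximum over the adjacent vertices of $Y$.

The component containing $x$, if there is one, is a fixed finite set. On it, $h_R\le Ch_R(y_0)$ for a fixed $y_0\in Y$. Indeed, $(\Delta+1)h_R\ge0$ gives $\omega_{yy'}h_R(y')\le(1+\sum_z\omega_{yz})h_R(y)$ for all neighbors $y,y'$, and we iterate this along paths. Hence, for $k>1$,
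\[
\int h_R^p\,d\mu_R\le C\int_Y(1+W)h_R^p\,d\mu_R
\le C\Bigl(\int_Y(1+W)^kh_R\,d\mu_R\Bigr)^{\frac1k}\Bigl(\int_Yh_R^{\frac{kp-1}{k-1}}\,d\mu_R\Bigr)^{1-\frac1k}.
\]
For large $k$, this is bounded by \eqref{eq:time} and Step~2.
\end{proof}

Under \cond{ERG}, we must also show that highly conducting edges do not carry mass far away. The next bound plays the role of Nash's moment estimate \cite{Nash}.

\begin{proposition}\label{prop:tight}
Assume \cond{ERG}. For $R,\ell\ge1$,
\[
R^{-2}\sum_{|y-x|\le\ell R}g_R(y)\ge1-\frac{C\log(2\ell)}\ell.
\]
\end{proposition}

\begin{proof}
Let $2\le R\le r$, and let $\Lambda_r$ be the set of edges with an endpoint within distance $r$ of $x$. Put $f=g_R-g_{R/2}$. Then $0\le f\le g_R$ and
\[
(\Delta+R^{-2})f=\sigma:=3R^{-2}g_{R/2}\le3R^{-2}g_R,\qquad\|\sigma\|_1\le1.
\]
Fix $p\in(1,p_*)$. By \cond{I$_p$},
\[
\sum_{\{f>s\}}\sigma\le3\int_{\{h_R>sR^{d-2}\}}h_R\,d\mu_R\le C\min\{1,(sR^{d-2})^{1-p}\}.
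\]
We use Lemma~\ref{lem:trunc} with $a_e=\omega_e$, for which $F_a$ is integrable. By \eqref{eq:time},
\[
\sum_e\omega_e|\nabla_eT_sf|\le CR\min\{1,(sR^{d-2})^{(1-p)/2}\}.
\]
For $s_0=R^2r^{-d}$, the second bound of Lemma~\ref{lem:trunc} and \eqref{eq:space} give
\[
\sum_{e\in\Lambda_r}\omega_e|\nabla_e\min\{f,s_0\}|\le s_0^{1/2}\Bigl(\sum_{e\in\Lambda_r}\omega_e\Bigr)^{1/2}\le CR.
\]
Since $f=\min\{f,s_0\}+\sum_{j\ge0}T_{2^js_0}f$ and $s_0R^{d-2}=(R/r)^d$, we obtain
\[
\sum_{e\in\Lambda_r}\omega_e|\nabla_e(g_R-g_{R/2})|\le CR\log(2r/R).
\]
Sum this over the scales $R,R/2,\dots$ until a scale $R'\in[1,2)$ is reached. The remaining term satisfies $\sum_e\omega_e|\nabla_eg_{R'}|\le\sum g_{R'}F_a\le C$. Thus, for all $1\le R\le r$,
\[
\sum_{e\in\Lambda_r}\omega_e|\nabla_eg_R|\le CR\log(2r/R).
\]
Finally, test the equation for $g_R$ with $\zeta(y)=(1-|y-x|/r)_+$. This gives
\[
R^{-2}\sum g_R\zeta=1-\Q(g_R,\zeta)\ge1-C\,\frac Rr\log\frac{2r}R,
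\]
and we take $r=\ell R$.
\end{proof}

\subsection{Convergence of the Green function and the main theorems}

\begin{proposition}\label{prop:HG}
Under \cond{IID} or \cond{ERG}, conditions \cond{H} and \cond{G} hold almost surely.
\end{proposition}

\begin{proof}
For $0\le\varphi\in C_c(\R^d)$, write $w_R=G^1_R(\varphi(\cdot/R))$ and $w=\cG^1\varphi$. It suffices to consider countably many $\varphi$.

\step{Step 1: Homogenization.}
Only \cond{IID} needs an argument. On $\{0\in X\}$, put
\[
F_n=\sup_{R\ge n}\ \sup_{z\in\R^d}\bigl|G^1_R(\varphi(z+\cdot/R))(0)-w(z)\bigr|,
\]
and put $F_n=0$ otherwise. The translates of $\varphi$ are uniformly bounded and equicontinuous, so the invariance principle gives $F_n\to0$ almost surely. Hence $\E F_n\to0$. For $R\ge n$, we have $|w_R(y)-w(y/R)|\le F_n(y)$. By \eqref{eq:space}, $w_R-w(\cdot/R)\to0$ locally in measure. Since $\limsup\|w_R\|_{1,R}\le\|\varphi\|_1=\|w\|_1$, Lemma~\ref{lem:scheffe}(ii) gives \cond{H}.

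\step{Step 2: Weak convergence.}
We claim that
\begin{equation}\label{eq:weak}
\int h_R\,\varphi(\cdot/R)\,d\mu_R=w_R(x)\longrightarrow w(0)=\theta\int\Gamma^1\varphi\,dz.
\end{equation}
Under \cond{IID}, this follows from the invariance principle. Under \cond{ERG}, fix $\beta>1$ and let $R'=R/\sqrt\beta$. The resolvent identity gives
\[
\Bigl|w_R(x)-\int h_{R'}w_R\,d\mu_{R'}\Bigr|=|w_R(x)-\beta G^\beta_Rw_R(x)|\le\frac{2\|\varphi\|_\infty}\beta.
\]
The difference $w_R-w(\cdot/R)$ is bounded and tends to $0$ in $\ell^1(\mu_{R'})$. By \cond{I$_p$} with some $p>1$, we may therefore replace $w_R$ by $w(\cdot/R)$ in the integral. Proposition~\ref{prop:tight} at scale $R'$ yields
\[
\limsup_{R\to\infty}|w_R(x)-w(0)|\le\frac C\beta+\frac{C\log(2\ell)}\ell+\sup_{|z|\le\ell/\sqrt\beta}|w(z)-w(0)|.
\]
Letting $\beta\to\infty$ and then $\ell\to\infty$ proves \eqref{eq:weak}.

\step{Step 3: Strong convergence.}
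Let $\theta_Y=\PP(0\in Y)$. By \eqref{eq:space} and density, $R^{-d}\sum_Y[f]_R\to\theta_Y\int f\,dz$ for all $f\in L^1(\R^d)$. By \eqref{eq:time}, the limit $\eps_Y=\lim_R\int_{X\setminus Y}h_R\,d\mu_R$ exists.

By Proposition~\ref{prop:int}, every sequence $R\to\infty$ has a subsequence along which $\tilde h_R$ converges in $L^1_{\rm loc}$ to some $\tilde h$. On $Y$ we have $h_R=[\tilde h_R]_R$. Hence the images of the measures $\one_Yh_R\,\mu_R$ under $y\mapsto y/R$ converge vaguely to $\theta_Y\tilde h\,dz$. Comparing with \eqref{eq:weak}, we find
\[
\theta\Gamma^1-\theta_Y\tilde h\ge0,\qquad\int(\theta\Gamma^1-\theta_Y\tilde h)\,dz\le\eps_Y.
\]
In particular, $\theta_Y\int(\Gamma^1-\tilde h)_+\,dz\le\eps_Y$. We use this on $Y\cap\{|y|\le\ell R\}$ and bound $([\Gamma^1]_R-h_R)_+$ by $[\Gamma^1]_R$ elsewhere. Letting $\ell\to\infty$ gives
\[
\limsup_{R\to\infty}\|([\Gamma^1]_R-h_R)_+\|_{1,R}\le\eps_Y+1-\theta_Y/\theta.
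\]
Under \cond{ERG}, the right-hand side is $0$. Under \cond{IID}, let $c\downarrow0$ along a sequence. Then $\theta_Y\to\theta$, because the percolation probability is continuous above $p_c$ \cite[Section~8.3]{Gri}. Also, $\eps_Y$ decreases and $\E[\eps_Y;x\in X]\le\theta-\theta_Y$, so $\eps_Y\to0$ almost surely. In both cases, Lemma~\ref{lem:scheffe}(ii) gives \cond{G}.
\end{proof}

The following statement contains Theorems~\ref{main:iid} and~\ref{main:erg}.

\begin{theorem}\label{thm:random}
Assume \cond{IID} or \cond{ERG}. Almost surely, for every $m>1/p_*$ with $m\neq1$ and every $u_0\in\ell^1(X)$, the mild solution of \eqref{PME} conserves mass and satisfies \eqref{eq:BA}.
\end{theorem}

\begin{proof}
By \eqref{eq:space} and Propositions~\ref{prop:int} and~\ref{prop:HG}, conditions \cond{D}, \cond{H}, \cond{G} and \cond{I$_p$} for all $p<p_*$ hold on one event of full probability. They involve neither $m$ nor $u_0$. Since $1/p_*\ge m_c$, Theorem~\ref{thm:criterion} applies.
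\end{proof}

\begin{remark}[Failure of uniform convergence]\label{rem:sup}
Let the conductances be i.i.d.\ and positive, with $\PP(\omega_e<s)\ge1/|\log s|$ for small $s$, and let $u_0=\one_0$. By the Borel--Cantelli lemma, for all large integers $R$ there is a vertex $y$ with $0<|y|\le\sqrt R$ all of whose conductances are below $R^{-\gamma-d-1}$. Since $0\le u\le1$, the equation at $y$ gives $R^du(R^\gamma,y)\le2d/R$. On the other hand, $R^dB_1(R^\gamma,y)\to U_1(0)>0$. So $t^{d/\gamma}\|u(t)-B_1(t)\|_\infty$ does not tend to $0$, in contrast with the Euclidean case.
\end{remark}

\appendix
\section{Auxiliary results}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:kill}]
Equation \eqref{eq:res} says that $v^m$ lies in the $L^1$-domain of $L$ and that $v+\tau(L+\lambda)v^m=f$. The operator $L+\lambda$ is densely defined on $L^1$, has sub-Markovian contractive resolvents, and satisfies $\|(L+\lambda)w\|_1\ge\lambda\|w\|_1$. For such operators, Brezis and Strauss \cite[Section~1]{BrS} prove existence, uniqueness, contractivity, order preservation and the $L^p$-bounds. The mass inequality follows from $\int Lv^m\,d\mu\ge0$, which is an equality for $L=\cL$.

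To prove that $J^\lambda_\tau f\to f$, we may assume that $f$ is bounded. Then \eqref{eq:res} shows that $GJ^\lambda_\tau f\to Gf$ uniformly, so $J^\lambda_\tau f\to f$ weakly in $L^2$. Since the $L^2$-norm does not increase, the convergence is strong in $L^2$. Since the $L^1$-norm does not increase either, it is strong in $L^1$. This proves (i).

Part (ii) follows from the Crandall--Liggett theorem \cite{CL}. We apply its error bound $2tk^{-1/2}\|(L+\lambda)v^m\|_1$ at $v=J^\lambda_\tau f$, and use $\|(L+\lambda)v^m\|_1\le2\|f\|_1/\tau$.

For (iii), sum \eqref{eq:res} along the Euler scheme. If $f$ is bounded, the scheme is uniformly bounded and converges in $L^1$, so we can pass to the limit on sets of finite measure. The general case follows by monotone convergence.

For (iv) on a graph, replace $\Delta$ by $\Delta+\lambda$ in \eqref{eq:finite}. By the maximum principle on finite sets, the new solutions $v_n$ increase with $n$ and lie below the old ones. They satisfy \eqref{eq:res} with the Dirichlet resolvent of $X_n$ in place of $G$. These resolvents increase to $G$ \cite{KLW}, so $v_n\uparrow J^\lambda_\tau f$. Hence $J^\lambda_\tau f\le J_\tau f$. On $\R^d$, the same inequality follows from $v+\tau\cL v^m=f-\tau\lambda v^m\le f$ and the comparison principle of \cite{BBC}. Iteration gives (iv).
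\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scheffe}]
The convergence of the norms and part (i) are clear for $f\in C_c(\R^d)$. They extend to $L^1$ because $\|[f]_R\|_{1,R}\le\theta^{-1}\|f\|_1$. In (ii), we have $([f]_R-f_R)_+\le[f]_R$, so this function tends to $0$ in norm by (i). It remains to note that
\[
\|f_R-[f]_R\|_{1,R}=\|f_R\|_{1,R}-\|[f]_R\|_{1,R}+2\|([f]_R-f_R)_+\|_{1,R}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABCL} L. Addario-Berry, G. Barill, H. Cairns and J. Lin, \emph{Symmetric cooperative motion in higher dimensions}, arXiv:2606.13459.

\bibitem{AO} G. Akagi and T. Oka, \emph{Space-time homogenization problems for porous medium equations with nonnegative initial data}, arXiv:2111.05609.

\bibitem{ABDH} S. Andres, M. T. Barlow, J.-D. Deuschel and B. M. Hambly, \emph{Invariance principle for the random conductance model}, Probab. Theory Related Fields 156 (2013), 535--580.

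\bibitem{ADS} S. Andres, J.-D. Deuschel and M. Slowik, \emph{Harnack inequalities on weighted graphs and some applications to the random conductance model}, Probab. Theory Related Fields 164 (2016), 931--977.

\bibitem{AP} P. Antal and A. Pisztora, \emph{On the chemical distance for supercritical Bernoulli percolation}, Ann. Probab. 24 (1996), 1036--1048.

\bibitem{BH} M. T. Barlow and B. M. Hambly, \emph{Parabolic Harnack inequality and local limit theorem for percolation clusters}, Electron. J. Probab. 14 (2009), 1--27.

\bibitem{BeS} P. Bella and M. Sch\"affner, \emph{Quenched invariance principle for random walks among random degenerate conductances}, Ann. Probab. 48 (2020), 296--316.

\bibitem{BBC} Ph. B\'enilan, H. Brezis and M. G. Crandall, \emph{A semilinear equation in $L^1(\R^N)$}, Ann. Scuola Norm. Sup. Pisa (4) 2 (1975), 523--555.

\bibitem{BC} Ph. B\'enilan and M. G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

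\bibitem{BBHK} N. Berger, M. Biskup, C. E. Hoffman and G. Kozma, \emph{Anomalous heat-kernel decay for random walk among bounded random conductances}, Ann. Inst. Henri Poincar\'e Probab. Stat. 44 (2008), 374--392.

\bibitem{BHSW} D. Bianchi, B. Hua, A. G. Setti and R. K. Wojciechowski, \emph{The generalized porous medium equation on graphs: well-posedness, extinction, and mass conservation}, arXiv:2607.23091.

\bibitem{BKSW} D. Bianchi, M. Keller, A. G. Setti and R. K. Wojciechowski, \emph{On the accretivity and m-accretivity of Laplacians and porous medium-type operators on graphs}, arXiv:2607.09625.

\bibitem{Bis} M. Biskup, \emph{Recent progress on the random conductance model}, Probab. Surv. 8 (2011), 294--373.

\bibitem{BP} M. Biskup and T. M. Prescott, \emph{Functional CLT for random walk among bounded random conductances}, Electron. J. Probab. 12 (2007), 1323--1348.

\bibitem{BG} L. Boccardo and T. Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989), 149--169.

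\bibitem{BV} M. Bonforte and J. L. V\'azquez, \emph{A priori estimates for fractional nonlinear degenerate diffusion equations on bounded domains}, Arch. Ration. Mech. Anal. 218 (2015), 317--362.

\bibitem{BrP} H. Brezis and A. Pazy, \emph{Convergence and approximation of semigroups of nonlinear operators in Banach spaces}, J. Funct. Anal. 9 (1972), 63--74.

\bibitem{BrS} H. Brezis and W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{CL} M. G. Crandall and T. M. Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. 93 (1971), 265--298.

\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.

\bibitem{Fag} A. Faggionato, \emph{Stochastic homogenization of random walks on point processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. 59 (2023), 662--705.

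\bibitem{FK} A. Friedman and S. Kamin, \emph{The asymptotic behavior of gas in an $n$-dimensional porous medium}, Trans. Amer. Math. Soc. 262 (1980), 551--563.

\bibitem{Gri} G. Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{KV} S. Kamin and J. L. V\'azquez, \emph{Asymptotic behaviour of solutions of the porous medium equation with changing sign}, SIAM J. Math. Anal. 22 (1991), 34--45.

\bibitem{KLW} M. Keller, D. Lenz and R. K. Wojciechowski, \emph{Graphs and Discrete Dirichlet Spaces}, Springer, 2021.

\bibitem{KiV} C. Kipnis and S. R. S. Varadhan, \emph{Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions}, Comm. Math. Phys. 104 (1986), 1--19.

\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{Pat} S. Patrizi, \emph{Stochastic homogenization of a porous-medium type equation}, arXiv:2209.06342.

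\bibitem{Pie} M. Pierre, \emph{Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with initial datum a measure}, Nonlinear Anal. 6 (1982), 175--187.

\bibitem{SZ} P. S\"urig and X. Zhao, \emph{Leibenson's equation on graphs}, arXiv:2608.15168.

\bibitem{Vaz03} J. L. V\'azquez, \emph{Asymptotic behaviour for the porous medium equation posed in the whole space}, J. Evol. Equ. 3 (2003), 67--118.

\bibitem{Vaz07} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford Univ. Press, 2007.

\end{thebibliography}
\end{document}
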